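\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{c_{\mathrm E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\title{A Kahn--Kalai Theorem for the Generalized Birthday Problem}
\author{Claude}
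\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color a finite set independently and uniformly with $c$ colors. A pattern is a collection of disjoint blocks, and it appears if every block is monochromatic. We show that, for an arbitrary family of patterns, the first moment method applied to the best possible cover locates the number of colors at which some pattern appears. If the patterns have rank at most $\ell$ and at most $b$ blocks, then one of them is likely to appear as soon as the expectation threshold exceeds $K(c+b)\log^6(2\ell)$. For monochromatic copies of a connected graph of any size in any host graph, $Kc\log(2\ell)$ is enough, and this is sharp. The term $b$ cannot be removed. However, with no restriction on the family, an expectation threshold above $c\,\mathrm{polylog}(c)$ guarantees that a $(1-\eps)$-fraction of the rank of some pattern appears.
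\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite set. In a \emph{uniform $c$-coloring} of $V$, the elements $v\in V$ receive independent colors $X_v$ with
\[
\P(X_v=j)=\frac1c,\qquad j\in[c]:=\{1,\dots,c\}.
\]
If $V$ is the vertex set of a graph $G$ and $H$ is a connected graph, let $T(H,G)$ count the copies of $H$ in $G$ whose vertices all have the same color. When the vertices are people and the colors are birthdays, $\P(T(H,G)>0)$ is the chance of a coincidence of shape $H$ in the network $G$. The classical birthday problem is the case $H=K_2$, $G=K_n$, and many of its variants are discussed by Diaconis and Mosteller \cite{DM}.

Much is known about $T(H,G)$ when $H$ is fixed and $G$ grows. The number of monochromatic edges is asymptotically Poisson whenever $c\to\infty$ and its mean converges \cite{BHJ,BDM}. Bhattacharya and Mukherjee \cite{BMstars} found all limit laws for stars with bounded mean. For other graphs there are Poisson limit theorems \cite{BMM}, results for dense hosts \cite{BMdense}, and moment criteria for normality \cite{ABD,DHM,MM}.

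These theorems rest on an answer to a more basic question: \emph{for which $c$ is there a coincidence at all?} For a fixed star the mean decides: the count tends to zero or to infinity in probability when its mean does \cite[Proposition 1.1]{BMstars}. For triangles this already fails (Example \ref{ex:book}). For fixed $H$ one can turn to second moments, but the resulting bounds deteriorate as $H$ grows, and we know of no general answer for large patterns.

For a random \emph{subset}, the corresponding question is answered by the conjecture of Kahn and Kalai \cite{KK}. It was proved by Park and Pham \cite{PP}, following \cite{ALWZ,FKNP}: every threshold is within a logarithmic factor of the best first moment bound. There are versions for rainbow sets \cite{BFM} and for non-uniform product measures \cite{DG}. A coloring, however, generates a random \emph{partition}. The events $\{X_u=X_v\}$ are dependent along every cycle, and the sprinkling on which these proofs rely is not available. In fact, the direct analogue of the Kahn--Kalai conjecture is false (Example \ref{ex:matching}).

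In this paper we prove that it does hold, up to logarithmic factors, as long as the patterns have fewer blocks than there are colors. We also prove that it holds approximately for every family of patterns.

\subsection{Expectation Thresholds for Monochromatic Patterns}

A \emph{pattern} $\sigma$ on $V$ is a collection of disjoint subsets of $V$ of size at least two, called \emph{blocks}. Its \emph{rank} is $\rk(\sigma)=\sum_{B\in\sigma}(|B|-1)$. It is \emph{monochromatic} if the coloring is constant on each block; different blocks may have different colors. This event has probability $c^{-\rk(\sigma)}$. Write $\pi\le\sigma$ if each block of $\pi$ lies inside a block of $\sigma$. For a family $\cF$ of patterns, put
\[
P_c(\cF)=\P(\text{some }\sigma\in\cF\text{ is monochromatic}).
\]
Every event that depends only on the partition into color classes, and is preserved when classes are merged, has this form.

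\begin{defn}
A family $\cG$ of patterns is a \emph{cover} of $\cF$ if for each $\sigma\in\cF$ there is $\pi\in\cG$ with $\pi\le\sigma$. Its \emph{$\kappa$-cost} is $\sum_{\pi\in\cG}\kappa^{-\rk(\pi)}$. For a non-empty family $\cF$ of non-empty patterns, the \emph{expectation threshold} $\cE(\cF)$ is the least real $\kappa\ge1$ for which $\cF$ has a cover of $\kappa$-cost at most $1/2$.
\end{defn}

Two applications of the union bound give the following.

\begin{ppn}\label{ppn:first}
If $c\ge\cE(\cF)$, then $P_c(\cF)\le\cE(\cF)/(2c)$. If $\kappa\ge1$ and some random $\sigma\in\cF$ satisfies
\begin{equation}\label{eq:spread}
\P(\pi\le\sigma)\le\kappa^{-\rk(\pi)}\quad\text{for every pattern }\pi,
\end{equation}
then $\cE(\cF)>\kappa$.
\end{ppn}

The main theorem is a converse to the first statement. Throughout, $\log$ is to base $2$.

\begin{thm}\label{th:exact}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ with the following property. Let $\cF$ be a non-empty family of non-empty patterns, each of rank at most $\ell$ and with at most $b$ blocks, and let $c\ge1$ be an integer. Then $P_c(\cF)\ge1-\eps$ in each of the following cases:
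\begin{itemize}
\item[(a)] $\cE(\cF)>K(c+b)\log^6(2\ell)$;
\item[(b)] $b=1$ and $\cE(\cF)>Kc\log(2\ell)$.
\end{itemize}
\end{thm}

Nothing here depends on $|V|$. The logarithm in (b) is necessary (Example \ref{ex:log}), and so is the term $b$ in (a), up to logarithmic factors (Example \ref{ex:matching}). Applying (b) to the vertex sets of the copies of a graph gives the threshold for the birthday problem on networks.

\begin{cor}\label{cor:graph}
Let $H$ be a connected graph on $\ell+1\ge2$ vertices, let $G$ contain $H$, and let $\cE(H,G)$ be the expectation threshold of the family of one-block patterns formed by the vertex sets of the copies of $H$. Then
\[
\P(T(H,G)>0)\ \begin{cases}\ge1-\eps&\text{if }c<\cE(H,G)/(K(\eps)\log(2\ell)),\\ \le\eps&\text{if }c\ge\cE(H,G)/\eps.\end{cases}
\]
\end{cor}

When the patterns have more blocks than there are colors, each color must be used many times. Divisibility and balance conditions can then rule out an exact match far below $\cE(\cF)$. Our second theorem shows that obstructions of this kind, and of any other kind, affect only a small part of a pattern.

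\begin{thm}\label{th:approx}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ with the following property. Let $\cF$ be any non-empty family of non-empty patterns, and suppose that
\[
\cE(\cF)>c\,(\log 4c)^K.
\]
Then, with probability at least $1-\eps$, there are $\sigma\in\cF$ and a monochromatic pattern $\pi\le\sigma$ with $\rk(\pi)\ge(1-\eps)\rk(\sigma)$.
\end{thm}

Here the loss does not depend on the rank or on the number of blocks. The conclusion implies that all but $\eps\rk(\sigma)$ blocks of $\sigma$ are monochromatic, so it is strongest for blocks of bounded size. For instance, let $H$ be a fixed connected graph, and suppose that a graph $G$ has a random $H$-factor satisfying \eqref{eq:spread}. Then, with up to $\kappa/\mathrm{polylog}(\kappa)$ colors, $G$ is likely to have disjoint monochromatic copies of $H$ covering a $(1-\eps)$-fraction of its vertices.

\begin{remark}\label{rem:perc}
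A family $\cH$ of sets is \emph{$q$-small} if there is a family $\cG$ of sets with $\sum_{S\in\cG}q^{|S|}\le1/2$ such that each member of $\cH$ contains a member of $\cG$. Let $q(\cH)$ be the largest such $q$. This notion appears inside ours in two ways.
\begin{itemize}
\item[--] Add one new vertex to all members of $\cH$, and regard the resulting sets as one-block patterns. Their expectation threshold is $1/q(\cH)$, and the color class of the new vertex is a $(1/c)$-random set. So Theorem \ref{th:exact}(b) extends the Park--Pham theorem, which is also an ingredient in its proof.
\item[--] If $\cF$ consists of matchings with at most $\ell$ edges, regarded as sets of edges, then $\cE(\cF)=1/q(\cF)$. Let $p_c$ be the threshold for $\cF$ in independent bond percolation. By \cite{PP}, Proposition \ref{ppn:first} and Theorem \ref{th:exact}, $P_c(\cF)\le\eps$ if $c\ge K\log(2\ell)/p_c$, while $P_c(\cF)\ge1-\eps$ if $c+\ell<1/(Kp_c\log^6(2\ell))$. This is a counterpart, for thresholds, of the Poisson universality of monochromatic edges.
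\end{itemize}
\end{remark}

Theorem \ref{th:exact} is proved in Section \ref{sec:exact} and Theorem \ref{th:approx} in Section \ref{sec:approx}. Section \ref{sec:examples} contains examples, and Section \ref{sec:conclusion} lists what remains open.

\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

A coloring can be viewed as a random subset of $V\times[c]$. The Park--Pham theorem cannot simply be applied to this subset, because a vertex that belongs to most patterns has no slack: it gets exactly one color, and we must accept that color. The proof separates such vertices from the rest, in four steps:
\begin{enumerate}
\item Outside a cheap cover, every pattern contains a \emph{kernel} of smaller rank, over which the family is spread. Iterating gives a chain of families (Section \ref{sec:kernel}).
\item Given the colors of a kernel, a sparse random subset of $V\times[c]$ extends it to a full pattern (Section \ref{sec:extend}).
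\item The coloring can be exposed in rounds, from the bottom of the chain to the top, so that earlier rounds do not spoil later ones (Section \ref{sec:rounds}).
\item The parameters are chosen, and the top of the chain is treated more carefully when $b=1$ (Section \ref{sec:complete}).
\end{enumerate}

Passing to a spread link goes back to \cite{ALWZ}. Replacing a family by the sets that have spread links is the spread approximation method of Kupavskii and Zakharov \cite{KZ}, which was applied to extremal problems for partitions in \cite{Kup}. We quote one result, the Park--Pham theorem in the form given by Bell. A \emph{$p$-random} set contains each element independently with probability $p$.

\begin{thm}[{\cite{PP}, \cite[Theorem 3]{Bell}}]\label{th:PP}
Let $\cH$ be a family of sets of size at most $m$, where $m\ge2$, that is not $q$-small. If $\gamma\in(0,1)$ and $48q\log(m/\gamma)\le p\le1$, then a $p$-random set contains a member of $\cH$ with probability at least $1-\gamma$.
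\end{thm}

\subsection{Reduction to Kernels}\label{sec:kernel}

A \emph{partial partition} $\pi$ is a collection of disjoint non-empty subsets of $V$, so singleton blocks are now allowed. Let $V(\pi)$ be the union of its blocks, $|\pi|$ their number, and $\rk(\pi)=|V(\pi)|-|\pi|$. Deleting the singletons gives a pattern $\pi^\circ$ of the same rank.

We call $\pi$ a \emph{restriction} of $\sigma$, written $\pi\sqsubseteq\sigma$, if $V(\pi)\subseteq V(\sigma)$ and the blocks of $\pi$ are the non-empty sets $B\cap V(\pi)$, $B\in\sigma$. For a pattern $\sigma$ this implies $\pi^\circ\le\sigma$ and $|\pi|\le|\sigma|$. A pattern of rank at most $m$ has at most $m$ blocks, at most $2m$ vertices, and at most $4^m$ restrictions.

We start with a packing argument of a standard kind; see \cite{Sha} for a recent relative.

\begin{lem}\label{lm:pack}
Let $\kappa$ be a positive integer and $\eta>0$. Let $\cB$ be a family of patterns all of whose covers have $\kappa$-cost greater than $\eta$. For each $\sigma\in\cB$, let $\cR(\sigma)$ be a set of at most $N$ partial partitions $\pi$ with $\pi^\circ\le\sigma$, including the empty one. Then there is a random $\sigma\in\cB$ such that, for all $\pi$,
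\[
\P(\pi\in\cR(\sigma))\le N\eta^{-1}\kappa^{-\rk(\pi)}.
\]
\end{lem}

\begin{proof}
Let $m$ be the largest rank in $\cB$. Take a maximal multiset $\mathcal M$ of members of $\cB$ such that each $\pi$ lies in $\cR(\sigma)$ for at most $\kappa^{m-\rk(\pi)}$ elements $\sigma$ of $\mathcal M$. The condition for $\pi=\emptyset$ makes $\mathcal M$ finite. Call $\pi$ \emph{tight} if equality holds. By maximality, each $\cR(\sigma)$ with $\sigma\in\cB$ contains a tight $\pi$. So the patterns $\pi^\circ$ with $\pi$ tight cover $\cB$, and
\[
\eta<\sum_{\pi\text{ tight}}\kappa^{-\rk(\pi)}\le\kappa^{-m}N|\mathcal M|.
\]
A uniformly random element of $\mathcal M$ has the required property.
\end{proof}

Fix $\alpha,q\in(0,1)$ and put $w(\pi)=\alpha^{|\pi|}q^{\rk(\pi)}$. Thus starting a block has weight $\alpha$, and adding a vertex to a block has weight $q$.

\begin{defn}\label{def:kernel}
A partial partition $\pi$ is a \emph{kernel} of $\cF$ if there is a random $\sigma\in\cF$ with $\pi\sqsubseteq\sigma$ always, such that $\P(\rho\sqsubseteq\sigma)\le w(\rho)/w(\pi)$ for all $\rho\sqsupseteq\pi$.
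\end{defn}

\begin{lem}\label{lm:kernel}
Let $\kappa\ge(16/\alpha)^{3/2}/q$ be an integer, and let the members of $\cF$ have rank at most $m$, where $m\ge1$. Let $\cB$ consist of those members that have no kernel of $\cF$ of rank at most $2m/3$ among their restrictions. Then $\cB$ has a cover of $\kappa$-cost at most $4^{-m}$.
\end{lem}

\begin{proof}
If not, Lemma \ref{lm:pack} gives a random $\sigma\in\cB$ with $\P(\pi\sqsubseteq\sigma)\le16^m\kappa^{-\rk(\pi)}$ for all $\pi$. Choose $\pi$ to maximize $\P(\pi\sqsubseteq\sigma)/w(\pi)$. The maximum is at least $1$, its value at $\pi=\emptyset$. Conditioning on $\pi\sqsubseteq\sigma$ shows that $\pi$ is a kernel. It is a restriction of a member of $\cB$, so $\rk(\pi)>2m/3$. Since $|\pi|\le m$,
\[
1\le\frac{\P(\pi\sqsubseteq\sigma)}{w(\pi)}\le\Big(\frac{16}{\alpha}\Big)^m(\kappa q)^{-\rk(\pi)}<\Big(\frac{(16/\alpha)^{3/2}}{\kappa q}\Big)^{\rk(\pi)}\le1,
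\]
a contradiction.
\end{proof}

\subsection{Extending a Kernel}\label{sec:extend}

Fix $c$ and an integer $M\ge1$. A coloring $\phi$ of the blocks of $\pi$ is \emph{admissible} if it gives no color to more than $M$ blocks. An \emph{extension} of $(\pi,\phi)$ in $\cF$ is a pattern $\sigma\in\cF$ with $\pi\sqsubseteq\sigma$, together with a coloring of its blocks such that
\begin{itemize}
\item[--] a block of $\sigma$ that contains a block of $\pi$ inherits its color; and
\item[--] the other blocks, called \emph{new}, have distinct colors not used by $\phi$.
\end{itemize}
The \emph{demand} of the extension is the set of pairs $(v,j)$, where $v\in V(\sigma)\setminus V(\pi)$ and $j$ is the color of the block containing $v$.

\begin{defn}
A restriction $\pi$ of a member of $\cF$ is \emph{$(\delta,\gamma)$-extendable in $\cF$} if, for every admissible $\phi$, a $(\delta/c)$-random subset of $V\times[c]$ contains the demand of some extension of $(\pi,\phi)$ with probability at least $1-\gamma$.
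\end{defn}

\begin{lem}\label{lm:extend}
Let the members of $\cF$ have rank at most $\ell$ and at most $b\le c/2$ blocks. Let $\delta,\gamma\in(0,1)$ and
\begin{equation}\label{eq:alphaq}
\alpha=\frac{\delta}{96\log(2\ell/\gamma)},\qquad q=\frac{\alpha}{cM}.
\end{equation}
Then every kernel $\pi$ of $\cF$ is $(\delta,\gamma)$-extendable in $\cF$.
\end{lem}

\begin{proof}
Fix an admissible $\phi$. Take $\sigma$ from Definition \ref{def:kernel}, and give its new blocks distinct unused colors uniformly at random. Since $|\sigma|\le c/2$, any $j$ specified new blocks receive specified colors with probability at most $(2/c)^j$.

Let $S\subseteq V\times[c]$ consist of $z$ pairs, with distinct vertices outside $V(\pi)$, and suppose that $j$ of the colors occurring in $S$ are not used by $\phi$. If $S$ lies in the demand, consider the restriction $\rho$ of $\sigma$ to $V(\pi)$ and the vertices of $S$. The vertices of $S$ with unused colors form $j$ blocks of $\rho$, one for each color. Each of the at most $z-j$ other vertices joins one of the at most $M$ blocks of $\pi$ of its color. So there are at most $M^{z-j}$ possibilities for $\rho$, each with $w(\rho)/w(\pi)=\alpha^jq^{z-j}$. Therefore
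\[
\P(S\text{ lies in the demand})\le M^{z-j}\alpha^jq^{z-j}(2/c)^j\le(2\alpha/c)^{|S|}.
\]
All other sets $S$ have probability zero. By the union bound, the family of demands is not $(2\alpha/c)$-small. Demands have at most $2\ell$ elements, so Theorem \ref{th:PP} applies.
\end{proof}

\subsection{Exposing the Coloring in Rounds}\label{sec:rounds}

The following comparison is a version of McDiarmid's coupling \cite{McD}.

\begin{lem}\label{lm:compare}
Let $(\xi_v)_{v\in U}$ take values in $[c]\cup\{*\}$, with $\P(\xi_v=j\mid\xi_u,\,u\ne v)\ge p$ for all $v\in U$ and $j\in[c]$. Let $\cH$ be a family of subsets of $U\times[c]$, each using every vertex at most once. Then $\{(v,\xi_v):v\in U\}$ is at least as likely as a $p$-random subset of $U\times[c]$ to contain a member of $\cH$.
\end{lem}

\begin{proof}
One vertex at a time, replace the pair $(v,\xi_v)$ by an independent $p$-random subset of $\{v\}\times[c]$. When treating $v$, condition on the current data at all other vertices. Either the event holds regardless of $v$, or there is $J\subseteq[c]$ such that it holds exactly when some $(v,j)$ with $j\in J$ is present. In the second case its probability is at least $p|J|$ before the replacement, and is $1-(1-p)^{|J|}\le p|J|$ after it.
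\end{proof}

The next lemma takes the place of sprinkling. Its point is that if we always choose the first available extension, then all we learn about the unused vertices is that they failed to help.

\begin{lem}\label{lm:chain}
Let $\cF_0,\dots,\cF_s$ be families of patterns with at most $b\le c/2$ blocks, with $\emptyset\in\cF_s$. Suppose that, for $0\le i<s$, every member of $\cF_{i+1}$ equals $\pi^\circ$ for some $\pi$ that is $(\delta_i,\gamma_i)$-extendable in $\cF_i$. If $\sum_i\delta_i\le1/2$, then
\[
P_c(\cF_0)\ge1-\sum_i\gamma_i-\frac{b}{M!}.
\]
\end{lem}

\begin{proof}
Give the vertices independent labels $\tau_v\in\{0,\dots,s-1,\infty\}$, independent of the colors, with $\P(\tau_v=i)=\delta_i$. Put $\sigma_s=\emptyset$. For $i=s-1,\dots,0$, round $i$ starts with a monochromatic $\sigma_{i+1}\in\cF_{i+1}$ whose colors are known, and proceeds as follows.
\begin{enumerate}
\item By a fixed rule, pick a $(\delta_i,\gamma_i)$-extendable $\pi_i$ with $\pi_i^\circ=\sigma_{i+1}$.
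\item \emph{Query} the colors of the singletons of $\pi_i$ one by one, in a fixed order. This determines a coloring $\phi$ of the blocks of $\pi_i$. Stop if $\phi$ is not admissible.
\item In a fixed order of the extensions of $(\pi_i,\phi)$ in $\cF_i$, take the first for which $\tau_v=i$ and $X_v=j$ for all $(v,j)$ in its demand. Call its pattern $\sigma_i$. Stop if there is none.
\end{enumerate}
If the procedure never stops, then $\sigma_0\in\cF_0$ is monochromatic.

Consider a moment in round $i$, before step (3) is carried out. The \emph{history} is the list of extensions chosen and answers received so far. Let $D$ be the set of vertices that have been queried or that occur in a chosen demand. Thus $D\subseteq V(\pi_i)$, and the next vertex to be queried, if any, is not in $D$.

Let $v\notin D$, and change $(X_v,\tau_v)$ to any value in
\[
\Omega_i=[c]\times\{0,\dots,i,\infty\}.
\]
The history does not change. Indeed, the answers are the same, the chosen demands are still met, and a demand of an earlier round that was not met is still not met. So, given the history and the data at all other vertices, $(X_v,\tau_v)$ has its original law conditioned on a set that contains $\Omega_i$. This set has probability at least $1/2$. Hence, under this conditioning, for every $j\in[c]$,
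\begin{equation}\label{eq:fresh}
\P(X_v=j,\ \tau_v=i\mid\cdot)\ge\frac{\delta_i}{c},\qquad\P(X_v=j\mid\cdot)\le\frac2c.
\end{equation}

Apply Lemma \ref{lm:compare} on $U=V\setminus V(\pi_i)$, conditionally on the history, with $\xi_v=X_v$ if $\tau_v=i$ and $\xi_v=*$ otherwise. By the first bound in \eqref{eq:fresh}, step (3) of round $i$ fails with probability at most $\gamma_i$.

It remains to consider step (2). During the procedure blocks grow, but they never merge, vanish or change color. Each query creates a block, so there are at most $b$ queries in all. Every other block is created with a color that is not yet in use. So if $\phi$ is not admissible, then some $M$ queries received the same answer. By the second bound in \eqref{eq:fresh}, this has probability at most $\binom bM(2/c)^{M-1}\le b/M!$.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{th:exact}}\label{sec:complete}

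We first build the chain.

\begin{lem}\label{lm:build}
For each $\eps\in(0,1)$ there is $K_1$ such that the following holds. Let the members of $\cF_0$ have rank at most $\ell$ and at most $b\le\min\{\ell,c/2\}$ blocks, where $\ell\ge1$. Suppose that every cover of $\cF_0$ has $\kappa$-cost greater than $1/3$, for some $\kappa\ge K_1c\log^6(2\ell)$. Then there are $M$ and a chain $\cF_0,\dots,\cF_s$ as in Lemma \ref{lm:chain}, with $\sum_i\delta_i\le1/4$, $\sum_i\gamma_i\le\eps/4$ and $b/M!\le\eps/2$.
\end{lem}

\begin{proof}
Put $\lambda=\log(2\ell)$, $\delta=1/(8\lambda)$, $\gamma=\eps/(8\lambda)$ and $M=\lceil\log(4\ell/\eps)\rceil$. Then $M!\ge2^{M-1}\ge2b/\eps$. Define $\alpha$ and $q$ by \eqref{eq:alphaq}. We have $1/\alpha=O_\eps(\lambda^2)$ and $M=O_\eps(\lambda)$, so
\[
\kappa_0:=\big\lceil(16/\alpha)^{3/2}/q\big\rceil=O_\eps(c\lambda^6).
\]
Choose $K_1$ so that $\kappa_0\le K_1c\lambda^6$. Every cover of $\cF_0$ then has $\kappa_0$-cost greater than $1/3$.

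Let $m_0=\ell$ and $m_{i+1}=\lfloor2m_i/3\rfloor$. The first index $s$ with $m_s=0$ satisfies $s\le2\lambda$. For $i<s$, define
\[
\cF_{i+1}=\{\pi^\circ:\pi\text{ is a kernel of }\cF_i,\ \rk(\pi)\le m_{i+1}\}.
\]
By Lemma \ref{lm:kernel}, $\cF_i$ is covered by $\cF_{i+1}$ together with a family of $\kappa_0$-cost at most $4^{-m_i}$. If $\cF_s$ were empty, then $\cF_0$ would have a cover of $\kappa_0$-cost at most $\sum_{m\ge1}4^{-m}=1/3$. So $\cF_s=\{\emptyset\}$. By Lemma \ref{lm:extend}, we may take $\delta_i=\delta$ and $\gamma_i=\gamma$ for all $i$.
\end{proof}

\subsubsection*{Proof of \textup{(a)}}
We may assume $b\le\ell$. Let $c'$ be a multiple of $c$ with $2b\le c'\le c+2b$. Merging colors in equal groups shows that $P_c(\cF)\ge P_{c'}(\cF)$. Apply Lemmas \ref{lm:build} and \ref{lm:chain} with $c'$ colors. This proves (a) with $K=2K_1$. \qed

\subsubsection*{Proof of \textup{(b)}}
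We may assume $c\ge2$. Identify each member of $\cF$ with its block, a set of size at most $2\ell$. Put $\lambda=\log(2\ell)$, $\kappa=Kc\lambda$ and
\[
q_0=\frac{1}{192\,c\log(8\ell/\eps)}.
\]
By Theorem \ref{th:PP}, if a family of sets of size at most $2\ell$ is not $q_0$-small, then a $1/(4c)$-random set contains a member with probability at least $1-\eps/4$. If $\{B\times\{j\}:B\in\cF,\ j\in[c]\}$ is not $q_0$-small, we are done by Lemma \ref{lm:compare} with $\xi=X$.

Otherwise, split a witnessing family according to color, and keep the cheapest part. We obtain a family $\cG$ of non-empty subsets of $V$ such that each $B\in\cF$ contains a member of $\cG$, and
\[
\sum_{S\in\cG}q_0^{|S|}\le\frac1{2c}.
\]
Choose $\cG$ to minimize this sum. For $S\in\cG$, the family $\{B\setminus S:S\subseteq B\in\cF\}$ is not $q_0$-small, since otherwise we could replace $S$ by supersets of at most half its cost. Hence the one-block partial partition $\{S\}$ is $(1/4,\eps/4)$-extendable in $\cF$, for any $M$.

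Take $K$ so large that $\kappa q_0\ge2$, and let $m=\lceil\log(4K\lambda)\rceil$. Then
\[
\sum_{S\in\cG,\ |S|>m}\kappa^{1-|S|}\le\kappa2^{-m}\sum_{S\in\cG}q_0^{|S|}\le\frac18.
\]
Since $\cE(\cF)>\kappa$, every cover of $\cF'=\{\{S\}^\circ:S\in\cG,\ |S|\le m\}$ has $\kappa$-cost greater than $3/8$. If $K$ is large in terms of $\eps$, then $K\lambda\ge K_1\log^6(2m)$ for all $\lambda\ge1$. So Lemma \ref{lm:build}, with $m$ in place of $\ell$, gives a chain starting at $\cF'$. Put $\cF$ in front of it, with parameters $(1/4,\eps/4)$, and apply Lemma \ref{lm:chain}. \qed

\section{Proof of Theorem \ref{th:approx}}\label{sec:approx}

Blocks must now share colors, so the method of Section \ref{sec:exact} is not available. Instead, we plant a random pattern and bound the entropy of the resulting coloring, in the spirit of \cite{MNSZ,Rao}.

Let $n=|V|$, and let $\sigma$ be a random pattern of rank exactly $\ell$ whose blocks have at most $k$ elements. A coloring is \emph{planted} if, given $\sigma$, it is uniform among the colorings that make $\sigma$ monochromatic. Let $E(\sigma)$ be the set of pairs that lie inside a block, so that $|E(\sigma)|\le k\ell/2$. For a graph $A$ on $V$, let $\rk(A)$ be the rank of the pattern formed by its non-trivial components. In this section, $H$ and $I$ denote entropy and mutual information in bits, and $C$ denotes constants that depend only on $k$. The main estimate is the following.

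\begin{ppn}\label{ppn:entropy}
Let $t$ be an integer that is large in terms of $k$, and suppose that
\begin{equation}\label{eq:weakspread}
\P(\pi\le\sigma)\le(4k)^\ell\,2^{-t\rk(\pi)}\quad\text{for every pattern }\pi.
\end{equation}
Then a planted coloring $X$ with $2^t$ colors satisfies $H(X)\ge nt-C\ell\log t$.
\end{ppn}

The proof of the theorem has four steps:
\begin{enumerate}
\item A planted coloring can lose much entropy only through pairs that can be guessed from it (Section \ref{sec:erase}).
\item Whether a pair can be guessed depends little on the coloring, once we allow slightly more colors (Section \ref{sec:smooth}).
\item The guessable pairs are revealed through a noisy channel, and \eqref{eq:weakspread} bounds their effect. This proves Proposition \ref{ppn:entropy} (Section \ref{sec:planted}).
\item After a random merging of colors, a coloring of high entropy agrees with a uniform one on most of the pattern (Section \ref{sec:hash}).
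\end{enumerate}
The idea of combining a chain rule over random erasures with a threshold phenomenon comes from coding theory; see \cite{KKMPSU}.

\subsection{Entropy Loss and Guessable Pairs}\label{sec:erase}

\begin{lem}\label{lm:erase}
Let $u\ge2$ be an integer. Let $Y$ be a planted coloring with $2^u$ colors, and let $Z$ be a finite random variable that is conditionally independent of $Y$ given $\sigma$. Let $A\subseteq E(\sigma)$ be a function of $(\sigma,Z)$. Put
\[
p(e)=\P(e\in E(\sigma)\mid Z,Y),\qquad\omega=\E\sum_{e\in E(\sigma)\setminus A}p(e).
\]
Then
\[
nu-H(Y\mid Z)\le u\,\E\rk(A)+6\ell+u^{k+1}\sqrt{8\ell\omega}.
\]
\end{lem}

\begin{proof}
For $v\in V$ and $S\subseteq V\setminus\{v\}$, let $\Lambda_v(S)$ be $2^u$ times the conditional probability, given $(Z,Y_S)$, of the actual value of $Y_v$. Put
\[
f_v(S)=\one\{\Lambda_v(S)>2\}\log\Lambda_v(S)\in[0,u],\qquad a_v=\P(v\in V(\sigma)).
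\]
Note that $\sum_va_v\le2\ell$. We use two facts.
\begin{itemize}
\item[(i)] Condition on $(\sigma,Z)$, and suppose that no element of $S$ shares a block with $v$. Then $Y_v$ is uniform and independent of $Y_S$, so $\Lambda_v(S)$ has mean $1$. Hence $\log\Lambda_v(S)$ has mean at most $0$, and $f_v(S)$ has mean at most $1$.
\item[(ii)] We have $\P(\Lambda_v(S)>2)\le2a_v$. Indeed, $\P(Y_v=j,\ v\notin V(\sigma)\mid Z,Y_S)\le2^{-u}$ for each $j$. So if $\P(Y_v=j\mid Z,Y_S)>2\cdot2^{-u}$, then at least half of this probability comes from the event $v\in V(\sigma)$.
\end{itemize}

Order $V$ by independent uniform times in $[0,1]$, independent of everything else, and let $S_v$ be the set of vertices before $v$. By the chain rule and (i),
\[
nu-H(Y\mid Z)=\sum_v\E\log\Lambda_v(S_v)\le2\ell+\sum_v\E\big[f_v(S_v)\one\{v\in V(\sigma)\}\big].
\]
For $v\in V(\sigma)$, split the other vertices of its block into the set $P_v$ of those in the component of $v$ in $A$, and the set $Q_v$ of the rest. For $v\notin V(\sigma)$, put $P_v=Q_v=\emptyset$. Exactly $\rk(A)$ vertices $v$ satisfy $S_v\cap P_v\ne\emptyset$, and they contribute at most $u\,\E\rk(A)$ to the last sum. Vertices with time greater than $1-1/u$ contribute at most $2\ell$.

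To bound the rest, condition on the time $s\le1-1/u$ of $v$. Then $S=S_v$ is an $s$-random subset of $V\setminus\{v\}$. Write
\[
\one\{v\in V(\sigma),\ S\cap P_v=\emptyset\}=\frac{\one\{v\in V(\sigma),\ S\cap(P_v\cup Q_v)=\emptyset\}}{(1-s)^{|Q_v|}}+\psi,
\]
where
\[
\psi=\one\{S\cap P_v=\emptyset\}\Big(1-\frac{\one\{S\cap Q_v=\emptyset\}}{(1-s)^{|Q_v|}}\Big).
\]
By (i), the product of $f_v(S)$ with the first term has expectation at most $a_v$. These terms sum to at most $2\ell$.

For the second term, let $\bar\psi=\E[\psi\mid Z,Y,S]$. Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $(Z,Y)$, and define $\psi',P_v',Q_v'$ from $\sigma'$, $Z$ and the same set $S$. Then $\E\bar\psi^2=\E\psi\psi'$. If $Q_v$ is disjoint from $P'_v\cup Q'_v$, then the last factor of $\psi$, as a function of $S$, has mean zero and is independent of the other factors of $\psi\psi'$. Since $|\psi|,|\psi'|\le u^k$,
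\[
\E\bar\psi^2\le u^{2k}\,\P\big(Q_v\cap(P_v'\cup Q_v')\ne\emptyset\big)\le u^{2k}\omega_v,\qquad\text{where }\omega_v:=\E\sum_{x\in Q_v}p(\{v,x\}).
\]
Now $f_v(S)$ is a function of $(Z,Y,S)$, so (ii) and the Cauchy--Schwarz inequality give
\[
\E f_v(S)\psi=\E f_v(S)\bar\psi\le u^{k+1}\sqrt{2a_v\omega_v}.
\]
Since $\sum_v\omega_v\le2\omega$, these terms sum to at most $u^{k+1}\sqrt{8\ell\omega}$.
\end{proof}

\subsection{Averaging over Coarser Colorings}\label{sec:smooth}

From now on the colors are the row vectors in $\F_2^t$, so a coloring is a matrix. Multiplying it by a $t\times u$ matrix of rank $u$ merges colors in equal groups. The next lemma is a form of the spectral gap for subspace lattices, which Rossman \cite{Ros} used to prove a sharp threshold theorem.

\begin{lem}\label{lm:smooth}
Let $u\le t$, and let $g:\F_2^{N\times u}\to[0,1]$ satisfy $g(yR)=g(y)$ for all $R\in GL_u(\F_2)$. Let $X$ be uniform on $\F_2^{N\times t}$, and let $\bar g(X)$ be the average of $g(XL)$ over all $t\times u$ matrices $L$ of rank $u$. Then $\E\bar g(X)$ is the mean of $g$, and $\Var\bar g(X)\le2^{u-t}$.
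\end{lem}

\begin{proof}
Each $XL$ is uniform, which gives the mean. Expand $g$ in the characters $\chi_J(y)=(-1)^{\operatorname{tr}(J^\top y)}$. By invariance, the coefficient of $\chi_J$ is a number $\hat g(W)$ that depends only on the column space $W$ of $J$. If $\dim W=d$, then the number of $N\times j$ matrices with column space $W$ is $n_j(W)=\prod_{i<d}(2^j-2^i)$.

We have $\chi_J(XL)=\chi_{JL^\top}(X)$. For uniform $L$, the matrix $JL^\top$ has column space $W$, and its law is invariant under right multiplication by $GL_t(\F_2)$. So it is uniform among the $n_t(W)$ possibilities. By Parseval's identity,
\[
\Var\bar g(X)=\sum_{1\le\dim W\le u}\hat g(W)^2\,\frac{n_u(W)^2}{n_t(W)}\le2^{u-t}\sum_{1\le\dim W\le u}\hat g(W)^2n_u(W)\le2^{u-t}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{ppn:entropy}}\label{sec:planted}

Put
\[
\theta=t^{-2k-2},\qquad u=t-\lceil\log(4t/\theta^2)\rceil,\qquad\zeta=\theta2^{-t}/k.
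\]
For large $t$ we have $u\ge2$ and $\log(1/\zeta)\le2t$. Fix a $t\times u$ matrix $L_0$ of rank $u$, and let $Y=XL_0$. This is a planted coloring with $2^u$ colors.

We define disjoint sets $B_1,B_2,\ldots\subseteq E(\sigma)$ and graphs $\Gamma_1,\Gamma_2,\dots$ recursively. Write $Z_i=(\Gamma_1,\dots,\Gamma_i)$ and
\[
p_i(e,y)=\P(e\in E(\sigma)\mid Z_i,\ Y=y),
\]
with the value $0$ when the condition has probability zero. Let
\[
B_{i+1}=\big\{e\in E(\sigma)\setminus(B_1\cup\dots\cup B_i):\ \E[p_i(e,Y)\mid\sigma,Z_i]\ge\theta\big\},\qquad\Gamma_{i+1}=B_{i+1}\cup N_{i+1},
\]
where $N_1,N_2,\dots$ are independent $\zeta$-random sets of pairs, independent of $(\sigma,X)$. The set $B_{i+1}$ is a function of $(\sigma,Z_i)$. So every $Z_i$ is conditionally independent of $X$ given $\sigma$.

Since $\sum_i|B_i|\le k\ell/2$, there is a deterministic $m$ with $0\le m\le k/\theta$ and $\E|B_{m+1}|\le\theta\ell$. Put $Z=Z_m$, $A=B_1\cup\dots\cup B_m$ and $a=\E\rk(A)$. We prove three inequalities.

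\subsubsection*{The coloring is informative about the pairs outside $A$} By the definition of $B_{m+1}$, the quantity $\omega$ in Lemma \ref{lm:erase} is at most $\theta k\ell/2+\theta\ell\le k\theta\ell$. Also $H(Y\mid\sigma,Z)=(n-\ell)u$. So that lemma and the choice of $\theta$ give
\begin{equation}\label{eq:I1}
I(\sigma;Y\mid Z)\ge u(\ell-a)-C\ell.
\end{equation}

\subsubsection*{The graphs are informative about $A$} Let $\Gamma=\bigcup_{i\le m}\Gamma_i$ and $N=\bigcup_{i\le m}N_i$, and let $\sigma'$ be a copy of $\sigma$ independent of everything else. The variational formula for relative entropy gives
\[
I(\sigma;Z)\ge t\,\E\rk(E(\sigma)\cap\Gamma)-\log\E\,2^{t\rk(E(\sigma')\cap\Gamma)}.
\]
The first term is at least $ta$. Since $\Gamma\subseteq E(\sigma)\cup N$,
\[
\rk(E(\sigma')\cap\Gamma)\le\rk(E(\sigma')\cap E(\sigma))+|E(\sigma')\cap N|.
\]
The set $N$ is independent of $(\sigma,\sigma')$, and it contains each pair independently with probability at most $m\zeta\le2^{-t}$. A block of size $j\le k$ has at most $j!\le k^{j-1}$ partitions, so there are at most $k^\ell$ patterns $\pi\le\sigma$. By \eqref{eq:weakspread},
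\[
\E\,2^{t\rk(E(\sigma')\cap\Gamma)}\le2^{k\ell}\,\E\sum_{\pi\le\sigma}\P(\pi\le\sigma')2^{t\rk(\pi)}\le(2^k\cdot4k^2)^\ell.
\]
Therefore
\begin{equation}\label{eq:I2}
I(\sigma;Z)\ge ta-C\ell.
\end{equation}

\subsubsection*{The graphs add little to $X$} Fix $i<m$ and write $B=B_{i+1}$. Let $\bar p(e)$ be the average of $p_i(e,XL)$ over all $t\times u$ matrices $L$ of rank $u$, and let
\[
\cL=\{e:\bar p(e)\ge\theta/2\}.
\]
This list is a function of $(X,Z_i)$. Since $\sum_ep_i(e,y)\le k\ell/2$ for every $y$, we have $|\cL|\le k\ell/\theta$.

The function $p_i(e,\cdot)$ is invariant under permutations of the colors. Given $(\sigma,Z_i)$, the colors that $X$ gives to the blocks of $\sigma$ and to the remaining vertices are independent and uniform. So Lemma \ref{lm:smooth} applies to $\bar p(e)$. For $e\in B$ its conditional mean is at least $\theta$, and Chebyshev's inequality gives
\[
\P(e\notin\cL\mid\sigma,Z_i)\le4\theta^{-2}2^{u-t}\le1/t.
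\]

Put $B'=B\cap\cL$. Then
\[
I(\sigma;\Gamma_{i+1}\mid X,Z_i)\le H(B'\mid X,Z_i)+I(\sigma;\Gamma_{i+1}\mid X,Z_i,B').
\]
Comparing the law of $B'$ with that of a $\theta^2$-random subset of $\cL$, we bound the first term by
\[
2\log(1/\theta)\,\E|B|+\frac{k\ell}{\theta}\log\frac1{1-\theta^2}\le2\log(1/\theta)\,\E|B|+2k\theta\ell.
\]
The second term is at most the expected relative entropy of the law of $B\cup N_{i+1}$ with respect to that of $B'\cup N_{i+1}$, with $B$ and $B'$ held fixed. This equals $\log(1/\zeta)\,\E|B\setminus\cL|$, which is at most $2\,\E|B|$. Summing over $i<m$ gives
\begin{equation}\label{eq:I3}
I(\sigma;Z\mid X)\le C\ell\log t.
\end{equation}

Finally, $Y$ is a function of $X$, so \eqref{eq:I1}--\eqref{eq:I3} yield
\[
I(\sigma;X)\ge I(\sigma;Z)+I(\sigma;Y\mid Z)-I(\sigma;Z\mid X)\ge ta+u(\ell-a)-C\ell\log t\ge t\ell-C\ell\log t,
\]
where the last step uses $0\le t-u\le C\log t$. Since $H(X)=(n-\ell)t+I(\sigma;X)$, the proposition follows. \qed

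\subsection{Merging Colors}\label{sec:hash}

The next lemma is a variant of the hashing of block sources \cite{CG}, with errors counted only on the pattern.

\begin{lem}\label{lm:hash}
Let $\sigma$ be a random pattern of rank $\ell$, and let $X$ be a planted coloring with $c_1$ colors and $H(X)\ge n\log c_1-D$. Let $\beta\in(0,1)$ satisfy $\beta c_1>ec$. Then $(\sigma,X)$ can be coupled with a map $h:[c_1]\to[c]$ and a uniform $c$-coloring $W$ so that
\[
\E\,\#\{v\in V(\sigma):W_v\ne h(X_v)\}\le4\ell\sqrt\beta+\frac{2D}{\log(\beta c_1/(ec))}.
\]
\end{lem}

\begin{proof}
Order $V$, and let $\nu_v$ be the conditional law of $X_v$ given $X_{<v}$. Call a color $x$ \emph{heavy} at $v$ if $\nu_v(x)>\beta/c$, and let $\eta_v$ be the total $\nu_v$-mass of the heavy colors. In nats, the relative entropy of $\nu_v$ with respect to the uniform law is the sum of the non-negative terms $\nu_v(x)\ln(c_1\nu_v(x))-\nu_v(x)+1/c_1$. Keeping only the heavy terms and using the chain rule,
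\begin{equation}\label{eq:heavy}
\sum_v\E\eta_v\le\frac{D}{\log(\beta c_1/(ec))}.
\end{equation}

Let $h$ be a uniformly random map, independent of $(\sigma,X)$, and put $R_v=c\,\nu_v(h^{-1}(h(X_v)))$. Using fresh randomness, set $W_v=h(X_v)$ with probability $\min\{1,1/R_v\}$. Otherwise, choose $W_v=j$ with probability proportional to $(1/c-\nu_v(h^{-1}(j)))_+$. Then $W_v$ is uniform given $(h,X_{<v},W_{<v})$, so $W$ is a uniform coloring. Given $(\sigma,X,h)$, we have $W_v\ne h(X_v)$ with probability at most $(R_v-1)_+$.

Now fix $(\sigma,X)$, and suppose that $X_v$ is not heavy at $v$. Then
\[
R_v\le\beta+c\sum_{x\ne X_v}\nu_v(x)\one\{h(x)=h(X_v)\},
\]
and the indicators are independent with mean $1/c$. The heavy colors contribute a term with mean $\eta_v$. The others contribute a term with mean at most $1$ and variance at most $\beta$. So the average of $(R_v-1)_+$ over $h$ is at most $\eta_v+2\sqrt\beta$. Sum this over the at most $2\ell$ vertices of $\sigma$, add $\sum_v\P(X_v\text{ is heavy at }v)=\sum_v\E\eta_v$, and use \eqref{eq:heavy}.
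\end{proof}

\subsection{Completing the Proof of Theorem \ref{th:approx}}

Let $k=\lceil2/\eps\rceil$. Cut each block $B$ of each member of $\cF$ into $\lceil|B|/k\rceil$ pieces of size at most $k$, and discard singletons. This lowers the rank of a pattern by at most a $1/k$-fraction. Call the resulting family $\cF'$. Every cover of $\cF'$ is a cover of $\cF$.

Let $t$ be the largest integer with $2^t\le c(\log4c)^K$, so that $t\ge K-1$. Every cover of $\cF'$ has $2^t$-cost greater than $1/2$. Hence there is $\ell\ge1$ such that the members of $\cF'$ of rank exactly $\ell$ have no cover of $2^t$-cost at most $4^{-\ell}$. Apply Lemma \ref{lm:pack} to them, taking $\cR(\sigma)$ to be the set of patterns $\pi\le\sigma$ and $N=k^\ell$. We obtain a random $\sigma\in\cF'$ of rank $\ell$ that satisfies \eqref{eq:weakspread}.

By Proposition \ref{ppn:entropy}, Lemma \ref{lm:hash} applies with $c_1=2^t$ and $D=C\ell\log t$. Take $\beta=(\eps^2/16)^2$. Writing $x=\log\log4c\ge1$, we have
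\[
\log(2^t/c)\ge Kx-1\qquad\text{and}\qquad\log t\le x+\log(K+1).
\]
So if $K$ is large in terms of $\eps$, the bound in Lemma \ref{lm:hash} is at most $\eps^2\ell/2$.

By Markov's inequality, with probability at least $1-\eps$ there are at most $\eps\ell/2$ vertices $v\in V(\sigma)$ with $W_v\ne h(X_v)$. Deleting them from $\sigma$, and discarding singletons, leaves a pattern that is monochromatic under the uniform coloring $W$. Its rank is at least $(1-\eps/2)\ell$. This is at least $(1-\eps/2)^2\ge1-\eps$ times the rank of a member of $\cF$ from which $\sigma$ was cut. \qed

\section{Examples}\label{sec:examples}

We first compute the expectation threshold for stars, and then show that the features of Theorem \ref{th:exact} are needed.

\begin{example}[Stars of unbounded size]
Let $\ell\ge2$, and let $G$ be any graph with $N=\sum_vN_v\ge1$ copies of $K_{1,\ell}$, where $N_v=\binom{d_v}{\ell}$. Put $\kappa=N^{1/\ell}$. We claim that
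\[
\kappa/22\le\cE(K_{1,\ell},G)\le2\kappa.
\]
The upper bound holds because the stars cover themselves. For the lower bound, we may assume $\kappa\ge22$. Choose a star uniformly at random. If its center is $v$, then $i$ given neighbors of $v$ are all leaves with probability at most $(\ell/d_v)^i\le e^iN_v^{-i/\ell}$.

Fix a set $S$ of $j+1$ vertices, with $1\le j\le\ell$. The probability that the star contains $S$ and has its center in $S$ is at most $(j+1)(e/\kappa)^j$. If the center lies outside $S$, then $j+1\le\ell$, and the center is a common neighbor of $S$. There are at most $\ell\kappa$ of these, since $(d_v/\ell)^\ell\le N$ for all $v$. By H\"older's inequality, this case has probability at most
\[
(e/\kappa)^{j+1}(\ell\kappa)^{(j+1)/\ell}\le4^{j+1}\kappa^{-j}.
\]
The total is at most $(22/\kappa)^j$. A pattern on $j+1$ vertices has rank at most $j$, so \eqref{eq:spread} holds with $\kappa/22$, and the claim follows.

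By Corollary \ref{cor:graph}, a monochromatic $\ell$-star is likely once $\E T(K_{1,\ell},G)>(K\log2\ell)^\ell$, with $K$ independent of both $G$ and $\ell$. This is a form of the first moment criterion \cite[Proposition 1.1]{BMstars} that is uniform in the size of the star.
\end{example}

\begin{example}[Covers are needed]\label{ex:book}
Let $G=K_{1,1,n}$. The mean number of monochromatic triangles is $n/c^2$. However, all triangles share one edge, so $\cE(K_3,G)\le2$ and $\P(T(K_3,G)>0)\le1/c$.
\end{example}

\begin{example}[The logarithm is needed]\label{ex:log}
Let $H=K_{\ell+1}$ with $\ell\ge2$, and let $G$ be the complete multipartite graph with one part of size $1$ and $\ell$ parts of size $d$. A uniformly random copy of $H$ satisfies \eqref{eq:spread} with $\kappa=d$, so $\cE(H,G)>d$. On the other hand,
\[
\P(T(H,G)>0)=\big(1-(1-1/c)^d\big)^\ell\le e^{-\sqrt\ell}\qquad\text{if }c\ge1+2d/\ln\ell.
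\]
\end{example}

\begin{example}[The number of blocks matters]\label{ex:matching}
Let $\cF$ be the family of perfect matchings of $K_{n,n}$, so that $b=\ell=n$. A uniformly random perfect matching contains $j$ given edges with probability at most $(n-j)!/n!\le(e/n)^j$. So $\cE(\cF)>n/e$. But a monochromatic perfect matching exists only if each color is used equally often on the two sides. Thus
\[
P_2(\cF)=4^{-n}\binom{2n}{n}\le n^{-1/2}.
\]
The first moment bound is therefore wrong by a factor of order $n$. In particular, the term $b$ in Theorem \ref{th:exact}(a) cannot be replaced by $b/\log^7(2\ell)$. As Theorem \ref{th:approx} predicts, almost perfect monochromatic matchings do exist.
\end{example}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that first moments determine the threshold of a birthday problem up to logarithmic factors whenever the number of blocks is below the expectation threshold by such a factor. For one block the loss is a single logarithm, which is sharp. For arbitrary families, first moments guarantee an approximate match.

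The other logarithmic factors are probably not optimal. We conjecture that Theorem \ref{th:exact}(a) holds under the assumption $\cE(\cF)>K(c+b)\log(2\ell)$, and that Theorem \ref{th:approx} holds under the assumption $\cE(\cF)>K(\eps)c$.

Theorem \ref{th:approx} measures the error by rank, which says little about blocks much larger than $c$. It would be stronger to show that some $\sigma\in\cF$ becomes monochromatic after $\eps\rk(\sigma)$ vertices are recolored. Our theorem gives this for blocks of bounded size, and we do not know whether it holds in general.

\end{document}
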